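\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\dist}{\textnormal{\textsf{dist}}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dW}{\mathsf{W}}

\begin{document}

\begin{titlepage}
\title{Grids and Matchings: Optimal Realization of\\ Quasi-metrics by Directed Okamura-Seymour Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
How large must a planar digraph be in order to have prescribed distances between $k$ terminals on its outer face? Chen and Tan proved that such a digraph exists exactly when the distances have the Monge property, and that $O(k^6)$ vertices are then enough. Le, Tierno and Yang gave a polynomial-time construction, with an exponent of about $15$.

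We show that the right size is $\Theta(k^2)$. Every Monge quasi-metric has a realization with at most $k^2/2$ vertices and at most $(k-1)^2$ bounded faces, and the number $(k-1)^2$ is optimal for every $k$. In addition, one fixed graph, the bidirected $k\times k$ grid, realizes all Monge quasi-metrics as its edge lengths vary. The proof encodes distances by minimum-weight matchings, and recovers the directions of the edges from an optimal matching.

By a second construction, we find a realization with $O(k^2)$ vertices in $O(k^2)$ time, which is linear in the size of the input. If the circular ordering of the terminals is not given, it can be found in $O(k^4)$ time.
\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

This paper is about the size of planar realizations of directed distances. Let $T$ be a set of $k\ge 2$ \emph{terminals}. A \emph{quasi-metric} on $T$ is a function $D:T\times T\to\mathbb{R}_{\ge 0}$ that vanishes exactly on the diagonal and satisfies $D(a,c)\le D(a,b)+D(b,c)$ for all $a,b,c$. Given a circular ordering $\sigma$ of $T$, a \emph{directed Okamura-Seymour instance} is a digraph $G$ with nonnegative edge lengths, drawn without crossings in a disc, with the terminals on the boundary in the order $\sigma$. It \emph{realizes} $D$ iff $\dist_G(a,b)=D(a,b)$ for all $a,b\in T$.

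Suppose that terminals $a,a',b,b'$ appear in $\sigma$ in this order. A shortest $a$-$b$ path then meets a shortest $a'$-$b'$ path, and exchanging their suffixes gives
\begin{equation}\label{eq: monge}
D(a,b)+D(a',b')\ \ge\ D(a,b')+D(a',b).
\end{equation}
We call $D$ \emph{Monge} with respect to $\sigma$ iff all these inequalities hold.

For undirected graphs, the Monge property is also sufficient for realizability \cite{HLST88,CO20}. Chang and Ophelders \cite{CO20} realize all such metrics on a single graph with $O(k^2)$ vertices, and show that its size is optimal. For directed graphs, sufficiency was proved by Chen and Tan \cite{CT25}. They insert the terminal shortest paths one at a time and then simplify the resulting graph to $O(k^6)$ vertices. Their insertion step is existential. Le, Tierno and Yang \cite{LTY26} implemented it with the ellipsoid method, obtaining a polynomial running time whose exponent they estimate at about $15$, and applied it to distributed shortest paths. To our knowledge, $O(k^6)$ has remained the best bound on the size.

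\subsection{Our Results}

The main theorem shows that directed distances need asymptotically no more room than undirected ones. The \emph{bidirected $k\times k$ grid} is the grid graph on $k^2$ vertices in which each edge is replaced with two opposite directed edges. When faces are counted, every directed edge is drawn as a curve of its own.

\begin{theorem}\label{thm: main}
For a quasi-metric $D$ on $k\ge2$ terminals and a circular ordering $\sigma$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is realized by a directed Okamura-Seymour instance with ordering $\sigma$.
\item[(ii)] $D$ is Monge with respect to $\sigma$.
\item[(iii)] $D$ is realized by such an instance with at most $k^2/2$ vertices and at most $(k-1)^2$ bounded faces.
\item[(iv)] $D$ is realized by the bidirected $k\times k$ grid with suitable nonnegative edge lengths, where the terminals occupy, in the order $\sigma$, a set of outer vertices that depends only on $k$.
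\end{enumerate}
The instances in (iii) and (iv) can be computed in polynomial time.
\end{theorem}

The proof does not use the characterization in \cite{CT25}. The bound on faces in (iii) is exact, and the bound on vertices is within a factor $5/2+o(1)$ of the truth.

\begin{theorem}\label{thm: lower}
For every $k\ge 2$, there is a Monge quasi-metric on $k$ terminals such that every plane digraph realizing it has at least $(k-1)^2$ bounded faces and at least $(k-1)^2/5$ vertices.
\end{theorem}

If we allow three times as many vertices as in (iii), then the running time becomes optimal as well. Additions, subtractions and comparisons of lengths are counted as single steps.

\begin{theorem}\label{thm: linear}
Given $\sigma$ and a quasi-metric $D$ that is Monge with respect to $\sigma$, one can compute in $O(k^2)$ time a directed Okamura-Seymour instance with ordering $\sigma$ and $k^2+\binom k2$ vertices that realizes $D$.
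\end{theorem}

\textbf{Remark.} Both constructions give integer lengths when $D$ is integral. Like the bound of \cite{CT25}, the size bounds remain valid when $D$ may take the value $+\infty$; see Observation~\ref{obs: infinite}.

Finally, a short argument reduces the time for finding $\sigma$ from the $O(k^6)$ of \cite{CT25} to $O(k^4)$.

\begin{theorem}\label{thm: ordering}
Given only $D$, one can decide in $O(k^4)$ time whether some directed Okamura-Seymour instance realizes it, and if so construct one with $O(k^2)$ vertices.
\end{theorem}

\paragraph{Related Work.}
When the sources and the sinks occupy two disjoint arcs of the boundary, the distances form an ordinary Monge matrix, and a fixed acyclic network of quadratic size suffices; see Gaubert and Niv \cite{GN18}. Here every terminal is both a source and a sink. For undirected graphs, Chen, Pylyavskyy and Tan \cite{CPT26} compute minimum-edge Okamura-Seymour realizations, and Li, Tan and Zhang \cite{LTZ25} treat terminals on several faces. Quadratic lower bounds are known in the undirected setting \cite{CO20}; the point of Theorem~\ref{thm: lower} is the exact value.

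The tools behind Theorem~\ref{thm: main} come from total positivity. Postnikov \cite{Pos06} parametrized the positive Grassmannian by planar networks, and the passage between matchings and orientations of such networks appears in \cite{PSW09}. Tropical versions of the parametrization are due to Speyer and Williams \cite{SW05,SW21} and to Danilov, Karzanov and Koshevoy \cite{DKK07}. Our Lemma~\ref{lem: grid} is in substance an instance of this theory. We include an elementary proof with explicit weights, modeled on the octahedron recurrence \cite{Spe07} and on the matchings that Muller and Speyer \cite{MS17} attach to faces. The superposition argument in Claim~\ref{clm: superposition} is Kuo's condensation \cite{Kuo04}, and optimal assignment costs are studied as tropical Pl\"ucker vectors in \cite{FR15}. Cossarini \cite{Cos20} has related discrete directed metrics on discs to Postnikov's graphs. What we add is the reduction of directed distance realization to this theory, and the separate construction in Theorem~\ref{thm: linear}.

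\subsection{Technical Overview}

\subsubsection*{Fixing the graph but not its directions}

Chen and Tan \cite{CT25} give an example on six terminals showing that one cannot fix both a digraph and its system of shortest paths before seeing $D$. We fix only an undirected graph, the $k\times k$ grid, and let $D$ determine the directions.

A minimum-weight matching $M$ in a bipartite graph has a residual digraph with no negative cycle. Distances in this digraph record how the optimum changes when the requirement to be covered is switched at two vertices. So we look for weights on the grid under which the optimal matching costs, as a function of the boundary requirements, contain the values of $D$.

It helps to prescribe this whole function. We split each terminal into a source and a sink, and ask that each boundary requirement cost as much as the cheapest assignment, under $D$, between a corresponding set of sources and set of sinks. The Monge property implies that these assignment costs obey the same three-term relation as matching costs in a planar graph. Under this relation, $k^2+1$ values determine all the others, and the grid has just enough freedom to attain those values.

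\subsubsection*{One path per source and one curve per sink}

For Theorem~\ref{thm: linear}, we draw a vertical path, or column, above each terminal $a$. On it we mark one exit for each destination $b$, sorted by $D(a,b)-D(1,b)$. The exits for $b$ on all columns are then joined into a row directed towards $b$. By the Monge property, two rows cross exactly once, and turning at a crossing never creates a shortcut.

\section{Preliminaries}

Except in Section~\ref{sec: ordering}, the terminals are named $1,\ldots,k$ in the order $\sigma$. For integers $i\le j$ we write $(i,j]=\set{i+1,\ldots,j}$.

\paragraph{Repeated terminals.}
Inequality~\eqref{eq: monge} is unchanged when $(a,b)$ and $(a',b')$ are swapped, so it does not matter in which direction $\sigma$ is read. It also holds when cyclically consecutive members of the sequence $a,a',b,b'$ coincide: it is an identity if $a=a'$ or $b=b'$, and a triangle inequality if $a'=b$ or $b'=a$. We use~\eqref{eq: monge} in this wider sense.

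\paragraph{Potentials.}
To \emph{reweight} a digraph by a function $\varphi$ on its vertices is to add $\varphi(u)-\varphi(v)$ to the length of each edge $(u,v)$. This adds $\varphi(x)-\varphi(y)$ to the length of every $x$-$y$ path.

\paragraph{Infinite distances.}
The following observation lets us assume from now on that $D$ is finite.

\begin{observation}\label{obs: infinite}
The size bounds of Theorem~\ref{thm: main}(iii) and Theorem~\ref{thm: linear} extend to quasi-metrics that may take the value $+\infty$ and satisfy~\eqref{eq: monge} in the extended reals.
\end{observation}
\begin{proof}
Let $L$ exceed the sum of the finite values of $D$. Put the terminals on a circle. Draw a straight edge $(i,j)$ of length $D(i,j)$ whenever this value is finite, and an extra edge of length $L$ from each terminal to the next. Let $\hat D$ be the distance function of this digraph. It agrees with the finite values of $D$, and it is finite and at least $L$ elsewhere.

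We check that $\hat D$ is Monge. For distinct $a,a',b,b'$ in circular order, a shortest $a$-$b$ path meets a shortest $a'$-$b'$ path in the drawing. If they share a terminal, exchange their suffixes there. Otherwise they contain crossing edges $(i,j)$ and $(i',j')$. Extra edges cross nothing, so by~\eqref{eq: monge} we may replace these two edges with $(i,j')$ and $(i',j)$ at no additional cost. In both cases we obtain~\eqref{eq: monge} for $\hat D$.

Now realize $\hat D$, choose a shortest path for each pair with $D(i,j)<+\infty$, and delete all other edges. The remaining edges have total length less than $L$, so they connect no pair with $D(i,j)=+\infty$.
\end{proof}

\section{Preparation: Matchings and the Three-term Relation}

\subsection{Matching functions}

Let $B$ be a bipartite graph with black and white vertices, real edge weights, and distinct marked vertices $v_1,\ldots,v_{2k}$. Indices are taken modulo $2k$. For a $k$-element set $J$ of indices, a \emph{$J$-matching} is a matching of $B$ that
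\begin{itemize}
\item covers every unmarked vertex;
\item covers a black marked vertex $v_m$ iff $m\in J$; and
\item covers a white marked vertex $v_m$ iff $m\notin J$.
\end{itemize}
The \emph{matching function} of $B$ maps $J$ to the minimum weight of a $J$-matching, or to $+\infty$ if there is none.

A function $f$ on $k$-element sets of indices satisfies the \emph{three-term relation} iff
\begin{equation}\label{eq: three}
f(Kac)+f(Kbd)=\min\set{f(Kab)+f(Kcd),\ f(Kad)+f(Kbc)}
\end{equation}
for every set $K$ of size $k-2$ and all distinct $a,b,c,d\notin K$ in circular order. Here $Kac$ abbreviates $K\cup\set{a,c}$.

Fix such $K,a,b,c,d$. An \emph{overlay} is a multiset of edges in which $v_a,v_b,v_c,v_d$ have degree $1$, and every other vertex has degree $2$ or $0$, according to whether a $Kac$-matching is required to cover it or not. An overlay is a vertex-disjoint union of two paths and some even cycles, where a doubled edge counts as a cycle. Its two paths define one of the \emph{pairings} $ab|cd$, $ad|bc$ and $ac|bd$. We call the last one \emph{crossing}.

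\begin{claim}\label{clm: superposition}
Suppose that, for all $K,a,b,c,d$ for which overlays exist, some minimum-weight overlay has a non-crossing pairing. Then the matching function $f$ of $B$ satisfies~\eqref{eq: three}.
\end{claim}
\begin{proof}
Split $\set{a,b,c,d}$ into two pairs $X_1,X_2$. The multiset union of a $(K\cup X_1)$-matching and a $(K\cup X_2)$-matching is an overlay. Conversely, an overlay is split into two matchings $M_1,M_2$ by alternating along each component. Given such a splitting, direct $M_1$ from black to white and $M_2$ from white to black, so that both paths become directed. The first vertex of a path is either black and covered only by $M_1$, or white and covered only by $M_2$. In both cases its index belongs to the index set of $M_1$ and not to that of $M_2$. The opposite holds for the last vertex. Each path can be alternated in either way. Hence an overlay splits into a $(K\cup X_1)$-matching and a $(K\cup X_2)$-matching iff both of its paths join $X_1$ to $X_2$.

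Let $\mu_1,\mu_2,\mu_\times$ be the minimum weights of overlays with pairings $ab|cd$, $ad|bc$, $ac|bd$, respectively ($+\infty$ if there is none). We have shown that
\begin{align*}
f(Kac)+f(Kbd)&=\min\set{\mu_1,\mu_2},\\
f(Kab)+f(Kcd)&=\min\set{\mu_2,\mu_\times},\\
f(Kad)+f(Kbc)&=\min\set{\mu_1,\mu_\times}.
\end{align*}
By assumption $\mu_\times\ge\min\set{\mu_1,\mu_2}$, and~\eqref{eq: three} follows.
\end{proof}

\subsection{The assignment function of a quasi-metric}

Put points $u_1,\ldots,u_{2k}$ on a circle in this order and mark all of them. The point $u_{2i-1}$ is white and represents terminal $i$ as a source. The point $u_{2i}$ is black and represents it as a sink. For all $i,j$, including $i=j$, join $u_{2i-1}$ to $u_{2j}$ by a chord of weight $D(i,j)$.

Let $p$ be the matching function of this complete bipartite graph. It is finite, since a $k$-element set $J$ omits as many odd indices as it contains even ones. Let $J_0$ be the set of odd indices, and let $J_{i,j}$ be obtained from $J_0$ by replacing $2i-1$ with $2j$. Then
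\begin{equation}\label{eq: values}
p(J_0)=0\qquad\text{and}\qquad p(J_{i,j})=D(i,j).
\end{equation}

\begin{claim}\label{clm: assignment}
If $D$ is Monge, then $p$ satisfies the three-term relation.
\end{claim}
\begin{proof}
Among the minimum-weight overlays, take one whose chords have the least total Euclidean length. Suppose that two of its chords $u_{2i-1}u_{2j}$ and $u_{2i'-1}u_{2j'}$ cross. Then $i,i',j,j'$ are in circular order in one of the two directions, possibly with repetitions. Replace one copy of each of these chords with $u_{2i-1}u_{2j'}$ and $u_{2i'-1}u_{2j}$. All degrees are preserved, and by~\eqref{eq: monge} the weight does not increase. The Euclidean length strictly decreases, because the diagonals of a convex quadrilateral have been replaced with two opposite sides. This is a contradiction.

So no two chords of the overlay cross. Its two paths are therefore disjoint curves in the disc, and its pairing is non-crossing. Now apply Claim~\ref{clm: superposition}.
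\end{proof}

\section{Completing the Proof of Theorem~\ref{thm: main}}

Each of (iii) and (iv) implies (i), and we saw in the introduction that (i) implies (ii). It remains to derive (iii) and (iv) from (ii).

\subsection{The grid and its ports}

A \emph{cell} is a square $[i,i+1]\times[j,j+1]$ with $i,j\in\mathbb{Z}$. It is black if $i+j$ is even and white otherwise. A side of a cell is called a \emph{segment}. Each segment has a \emph{type}:
\begin{itemize}
\item a horizontal segment has type $\dN$ if its black cell is below it, and type $\dS$ otherwise;
\item a vertical segment has type $\dE$ if its white cell is on its left, and type $\dW$ otherwise.
\end{itemize}
The \emph{board} is the square $[0,k]^2$. Let $\Gamma$ be the graph whose vertices are the cells of the board, two cells being adjacent iff they share a segment. This is the $k\times k$ grid. We identify its edges with the \emph{inner} segments of the board, namely those not on its perimeter.

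A segment on the perimeter is a \emph{port} iff its type points outwards: $\dN$ on the top side, $\dS$ on the bottom, $\dE$ on the right and $\dW$ on the left. Thus horizontal ports belong to black cells of the board, and vertical ports to white cells. Parametrize the perimeter by arc length modulo $4k$, counterclockwise from $(0,0)$. Ports and non-ports alternate along it, also at the corners, and the ports are the intervals $[2m-2,2m-1]$ for $m=1,\ldots,2k$. Let $v_m$ be the cell of the board containing the $m$-th port. As $k\ge2$, these cells are distinct. They are the marked vertices of $\Gamma$.

We can draw $\Gamma$ inside the board with each $v_m$ placed on its port. In this drawing, two vertex-disjoint paths cannot have a crossing pairing. By Claim~\ref{clm: superposition}, the matching function of $\Gamma$ satisfies~\eqref{eq: three} under any edge weights. The next lemma is a converse.

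\begin{lemma}\label{lem: grid}
Let $p$ be a real-valued function satisfying the three-term relation. There are edge weights $w$ on $\Gamma$ and a constant $C$ such that the matching function of $\Gamma$ is $p-C$. Each weight is an explicit signed sum of $O(1)$ values of $p$.
\end{lemma}

We first use the lemma, and prove it in Section~\ref{sec: grid lemma}.

\subsubsection*{Proof of Theorem~\ref{thm: main} using Lemma~\ref{lem: grid}}

Let $D$ be Monge. By Claim~\ref{clm: assignment}, we may apply Lemma~\ref{lem: grid} to its assignment function $p$. Let $M$ be a minimum-weight $J_0$-matching of $\Gamma$. Direct each edge $e\in M$ from black to white, with length $-w(e)$. Direct each edge $e\notin M$ from white to black, with length $w(e)$. Call the resulting digraph $\vec\Gamma$, and write $s_i=v_{2i-1}$ and $t_i=v_{2i}$.

\begin{claim}\label{clm: residual}
$\vec\Gamma$ has no negative cycle, and $\dist_{\vec\Gamma}(s_i,t_j)=D(i,j)$ for all $i,j$, including $i=j$. Moreover, a simple directed $s_i$-$t_j$ path contains every edge of $M$ that meets it.
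\end{claim}
\begin{proof}
Directed paths and cycles alternate between edges in $M$ and edges outside $M$. If $Z$ is a simple directed cycle, then $M\triangle Z$ is a $J_0$-matching whose weight is $w(M)$ plus the length of $Z$. So this length is nonnegative.

Let $P$ be a simple directed $s_i$-$t_j$ path. If $s_i$ is white, then $M$ does not cover it. If it is black, then $M$ covers it, and its matching edge is its only outgoing edge. Similarly, $t_j$ is either black and uncovered, or white with its matching edge as its only incoming edge. So $P$ contains every edge of $M$ that meets it, and $M\triangle P$ is a $J_{i,j}$-matching. Hence the length of $P$ is at least $p(J_{i,j})-p(J_0)$, which is $D(i,j)$ by~\eqref{eq: values}.

Conversely, let $M'$ be a minimum-weight $J_{i,j}$-matching. Only $s_i$ and $t_j$ are covered by exactly one of $M,M'$. So $M\triangle M'$ consists of directed cycles and one directed path between these two vertices, which starts at $s_i$ by the case distinction above. The total length is $w(M')-w(M)=D(i,j)$. The cycles have nonnegative length, so the path has length at most $D(i,j)$.
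\end{proof}

\paragraph{Making the lengths nonnegative.}
Let $L$ be the sum of the absolute values of all lengths, and reweight $\vec\Gamma$ by
\[
\varphi(v)=\min\set{\min_i\dist(s_i,v),\ \ L+\min_{u\in V(\Gamma)}\dist(u,v)}.
\]
This function is finite, and $\varphi(v)$ is at most $\varphi(u)$ plus the length of $(u,v)$ for each edge $(u,v)$. So the new lengths are nonnegative. The second term of the minimum is never negative. Since $\min_i D(i,j)=0$, we get $\varphi(t_j)=0$. Since $\dist(s_i,s_j)\ge \dist(s_i,t_j)-\dist(s_j,t_j)\ge0$, we also get $\varphi(s_j)=0$. Thus the distance from $s_i$ to $t_j$ is still $D(i,j)$.

\paragraph{Joining each source with its sink.}
Let $Z_i$ be a simple shortest $s_i$-$t_i$ path. All its edges now have length $0$. The paths $Z_1,\ldots,Z_k$ are vertex-disjoint, since a common vertex of $Z_i$ and $Z_j$ would give $D(i,j)=0$. Add the reverse of every edge of every $Z_i$, with length $0$. We claim that in the new digraph
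\[
\dist(s_i,s_j)=D(i,j)\qquad\text{for all } i,j.
\]
For the upper bound, go from $s_i$ to $t_j$ and then back along $Z_j$. For the lower bound, cut an $s_i$-$s_j$ path at its vertices in $Z_1\cup\cdots\cup Z_k$, and consider a piece from $Z_a$ to $Z_b$. If it is an added edge, then $a=b$. Otherwise it lies in $\vec\Gamma$, and it extends along $Z_a$ and $Z_b$ to an $s_a$-$t_b$ walk in $\vec\Gamma$ of the same length. In both cases its length is at least $D(a,b)$. The triangle inequality finishes the argument.

Now add all reverse edges that are still missing, each with length $\max_{a,b} D(a,b)$, and place terminal $i$ at $s_i$. No terminal distance changes. This proves (iv).

\paragraph{Contracting.}
For (iii), return to the reweighted $\vec\Gamma$ and contract each $Z_i$ into $s_i$, which becomes terminal $i$. This has the same effect on distances as adding the reverse of $Z_i$ with length $0$, so the result realizes $D$.

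Every vertex outside the paths $Z_i$ is unmarked, and is therefore covered by $M$. By Claim~\ref{clm: residual}, its partner is outside these paths too. Each such matching edge $(x,y)$ is the only edge leaving $x$ and the only edge entering $y$. We add its length to all edges entering $x$ and contract it. Terminal distances are preserved. Each $Z_i$ has at least two vertices, so the final number of vertices is at most
\[
k+\frac{k^2-2k}{2}=\frac{k^2}{2}.
\]
We have contracted a forest in which each tree contains at most one $s_i$. So the graph is still drawn in the disc with the terminals in the order $\sigma$, and it has the same number $(k-1)^2$ of bounded faces as $\Gamma$. Discarding loops and redundant parallel edges can only lower this number. This proves (iii).

The construction solves $O(k^2)$ assignment problems to obtain $w$, one more to obtain $M$, and $O(k)$ shortest path problems. It therefore takes polynomial time. \qed

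\subsection{Proof of Lemma~\ref{lem: grid}}\label{sec: grid lemma}

We attach to each lattice point $F$ of the board a set $J_F$ for which $\Gamma$ has exactly one $J_F$-matching. We then choose weights that give these matchings the right costs, and show that the three-term relation forces all other costs.

\paragraph{Pinwheels.}
Let $F$ be a lattice point of the board, and use coordinates $(u,v)$ centered at $F$. The two diagonal lines through $F$ cut the plane into four cones,
\[
\dN:\ v>|u|,\qquad \dS:\ -v>|u|,\qquad \dE:\ u>|v|,\qquad \dW:\ -u>|v|.
\]
The midpoint of a segment lies in exactly one of them. The \emph{pinwheel} $P_F$ is the set of segments whose midpoint lies in the cone named by their type. Let $M_F$ be the set of inner segments of the board that belong to $P_F$.

The rules defining types, ports and pinwheels are preserved by a left-right reflection of the colored plane, and by a quarter turn combined with an exchange of the two colors. We use these symmetries to shorten case analyses.

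\begin{claim}\label{clm: pinwheel}
For each lattice point $F$ of the board:
\begin{enumerate}
\item[(a)] every cell has exactly one side in $P_F$;
\item[(b)] of the four segments incident to a lattice point $F'$, exactly one is in $P_F$ if $F'\ne F$, and none is if $F'=F$; and
\item[(c)] the side $e_m$ of the cell $v_m$ opposite to its port is in $P_F$ iff $F$ is an endpoint of that port.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Let the cell have center $(u,v)$, so $u,v\in\mathbb{Z}+\frac12$. The conditions for its sides to be in $P_F$ are
\[
\begin{array}{c|cccc}
 & \text{top} & \text{bottom} & \text{left} & \text{right}\\ \hline
\text{black cell} & v\ge|u| & -v\ge|u| & u>|v| & -u>|v|\\
\text{white cell} & -v>|u| & v>|u| & -u\ge|v| & u\ge|v|
\end{array}
\]
and exactly one condition holds in each row.

(b) By reflection, assume that the cell to the upper right of $F'=(u,v)$ is black. The segments going right, up, left and down from $F'$ have types $\dS,\dE,\dN,\dW$. With $\alpha=u+v$ and $\beta=u-v$, the respective conditions for them to be in $P_F$ are
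\[
\set{\alpha\le-1,\ \beta\ge0},\quad \set{\alpha\ge0,\ \beta\ge1},\quad \set{\alpha\ge1,\ \beta\le0},\quad \set{\alpha\le0,\ \beta\le-1}.
\]
These four sets partition $\mathbb{Z}^2\setminus\set{(0,0)}$.

(c) By symmetry, assume that the port is $[i,i+1]\times\set{k}$, in the coordinates of the board. Then $e_m$ has type $\dS$ and midpoint $(i+\frac12,k-1)$. For $F=(x,y)$, it is in $P_F$ iff $y-(k-1)>|i+\frac12-x|$. As $y\le k$, this means $y=k$ and $x\in\set{i,i+1}$.
\end{proof}

For integers $0\le x,y\le k$ and $z\in\mathbb{Z}$, define the $k$-element set
\[
J(x,y,z)=(z-x,\ z]\ \cup\ (z+y,\ z+y+k-x]\pmod{2k}.
\]
It consists of two intervals of sizes $x$ and $k-x$, separated by gaps of sizes $y$ and $k-y$. For a lattice point $F=(x,y)$ of the board, let $J_F=J\big(x,y,\lceil (x-y)/2\rceil\big)$.

\begin{claim}\label{clm: unique}
$M_F$ is a $J_F$-matching of $\Gamma$, and it is the only one.
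\end{claim}
\begin{proof}
The top side of the board does not meet the cone $\dS$, and similarly for the other three sides. So the perimeter segments in $P_F$ are all ports. By Claim~\ref{clm: pinwheel}(a), $M_F$ is a matching that covers all cells of the board except those with a port in $P_F$. A horizontal port is outside $P_F$ iff it lies in cone $\dE$ or $\dW$, and a vertical port is in $P_F$ iff it lies in cone $\dE$ or $\dW$. Hence $M_F$ is a $J$-matching, where $J$ indexes the ports in these two cones.

The cone $\dW$ meets the perimeter between the parameters $-(x+y)$ and $x-y$, and the cone $\dE$ meets it between $x+y$ and $2k+y-x$. The ports between integer parameters $r\le r'$ have the indices $(\lceil r/2\rceil,\lceil r'/2\rceil]$. Substituting gives $J=J_F$.

For uniqueness, take any $J_F$-matching and add to it the ports of its uncovered cells. The resulting set $P$ contains exactly one side of each cell of the board, and it agrees with $P_F$ on the perimeter. It suffices to show that every segment $e\in P_F$ of the board is in $P$. By symmetry we treat only type $\dN$, and we use induction from the top of the board downwards.

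If $e$ is on the perimeter, we are done. Otherwise, the white cell above $e$ is in the board, and its center $(u,v)$ relative to $F$ satisfies $v\ge|u|+1$. Let $e'$ be another side of this cell. If $e'$ is on the perimeter, then $e'\notin P$ because $e'\notin P_F$. If not, then $e'$ is shared with a black cell of the board centered at $(u\pm1,v)$ or $(u,v+1)$. By the table above, the top side of that cell is in $P_F$. It has type $\dN$ and is higher than $e$, so it is in $P$. It is different from $e'$, so again $e'\notin P$. Therefore $e\in P$.
\end{proof}

\paragraph{Choosing the weights.}
Suppose that $F=(x,y)$ is the perimeter point with parameter $r$. On the bottom, right, top and left sides, $r$ equals $x$, $k+y$, $3k-x$ and $4k-y$, respectively. In these four cases $J_F=(h,h+k]$, where $h$ equals
\[
\Big\lceil \frac x2\Big\rceil-x,\qquad \Big\lceil \frac{k-y}2\Big\rceil-k,\qquad \Big\lceil \frac{x-k}2\Big\rceil+k,\qquad \Big\lceil \frac{-y}2\Big\rceil+y.
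\]
In each case $h\equiv-\lfloor r/2\rfloor \pmod{2k}$. So both endpoints of the $m$-th port receive the same set $I_m=(1-m,\ 1-m+k]$, and every circular interval of size $k$ arises in this way.

Start with $w=0$ and make the following changes.
\begin{itemize}
\item For each lattice point $F'$ in the interior of the board, subtract $p(J_{F'})$ from the weights of its four incident segments.
\item For each $m=1,\ldots,2k$, add $p(I_m)$ to the weight of $e_m$.
\end{itemize}
Only inner segments are affected, each of them $O(1)$ times. Let $C$ be the sum of $p(J_{F'})$ over all interior lattice points $F'$. Every lattice point on the perimeter is an endpoint of exactly one port, so parts (b) and (c) of Claim~\ref{clm: pinwheel} give
\[
w(M_F)=p(J_F)-C\qquad\text{for every lattice point $F$ of the board.}
\]

\paragraph{Propagating to all sets.}
Let $q$ be the matching function of $\Gamma$ under $w$. Call a set $J$ \emph{settled} iff $q(J)=p(J)-C$. By Claim~\ref{clm: unique}, every $J_F$ is settled. Both $p-C$ and $q$ satisfy~\eqref{eq: three}. If five of the terms in~\eqref{eq: three} other than $f(Kac)$ are finite, they determine $f(Kac)$. This gives the following rule.
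\begin{quote}
Let $a,b,c,d$ be in circular order, with $a,c\in J$ and $b,d\notin J$. If the five sets $J-a+b$, $J-a+d$, $J-c+b$, $J-c+d$ and $J-a-c+b+d$ are settled, then so is $J$.
\end{quote}

\paragraph{Step 1: the sets $J(x,y,z)$ are settled.}
Define the \emph{level} of $(x,y,z)$ as $2z-x+y$. Since $z$ matters only modulo $2k$, it is enough to treat nonnegative levels, and we use induction on the level. The triples of level $0$ or $1$ give exactly the sets $J_F$. If $x$ or $y$ is in $\set{0,k}$, then $J(x,y,z)$ is a circular interval, so it is some $I_m$ and is settled. In the remaining case, apply the rule with
\[
a=z,\qquad b=z+y,\qquad c=z+y+k-x,\qquad d=z-x+2k.
\]
The five sets are, in the order listed in the rule,
\[
J(x-1,y,z-1),\quad J(x,y+1,z-1),\quad J(x,y-1,z),\quad J(x+1,y,z),\quad J(x,y,z-1).
\]
Their levels are lower by $1,1,1,1$ and $2$, so they are settled.

\paragraph{Step 2: every set is settled.}
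View $J$ as a subset of $\set{1,\ldots,2k}$. Let $d$ be the smallest index not in $J$, and call $J\cap(d,2k]$ the \emph{tail} of $J$. We use induction on the size of the shortest interval containing the tail. If the tail is empty or an interval, then $J$ has the form $J(x,y,z)$, and Step 1 applies. Otherwise, let $a$ and $c$ be the first and last elements of the tail, and choose $b\notin J$ with $a<b<c$. Each of the five sets in the rule contains $\set{1,\ldots,d-1}$. Its tail therefore lies in $\set{a,\ldots,c}$, and it misses $a$ or $c$. So these sets are settled, and so is $J$. \qed

\section{The Lower Bound: Proof of Theorem~\ref{thm: lower}}

The Euclidean distances between $k$ points on a circle satisfy strictly all triangle and Monge inequalities on distinct points. So every sufficiently small perturbation of the $k(k-1)$ off-diagonal values is a Monge quasi-metric. Choose such a perturbation $D$ whose off-diagonal values are linearly independent over $\mathbb{Q}$. This only requires avoiding countably many hyperplanes.

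Let $G$ be a plane digraph realizing $D$. Delete its loops, all but a shortest edge among parallel edges with the same direction, and all weak components without terminals. This does not increase the number of vertices or faces. The remaining graph is connected, say with $n$ vertices and $m$ edges.

Ignoring directions, choose a spanning forest with $k$ trees, each containing one terminal. There is a potential that vanishes on the terminals such that, after reweighting, all $n-k$ edges of the forest have length $0$. Lengths of paths between terminals do not change. So every value of $D$ is an integer combination of the new lengths of the other $m-n+k$ edges. By linear independence, $m-n+k\ge k(k-1)$, that is,
\[
m-n+1\ \ge\ (k-1)^2.
\]
By Euler's formula, the left side is the number of bounded faces. The underlying simple planar graph has fewer than $3n$ edges, so $m<6n$, and hence $5n\ge(k-1)^2$. \qed

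\section{Reducing the Time to $O(k^2)$: Proof of Theorem~\ref{thm: linear}}

This section is independent of the matching construction. Define
\[
H(a,b)=D(1,a)+D(a,b)-D(1,b).
\]
Then $H\ge0$ and $H(a,a)=H(1,b)=0$. We first build a plane digraph with terminal distances $H$, and then reweight it. For terminals $b<c$, let $g_{b,c}(a)=H(a,c)-H(a,b)$.

\begin{observation}\label{obs: monotone}
The function $g_{b,c}$ is nonnegative and nondecreasing on $[1,b]$, nonincreasing on $[b,c]$, and nonpositive and nondecreasing on $[c,k]$.
\end{observation}
\begin{proof}
Read $k+1$ as terminal $1$, so $g_{b,c}(1)=g_{b,c}(k+1)=0$. For $a<a'$,
\[
g_{b,c}(a')-g_{b,c}(a)=D(a,b)+D(a',c)-D(a,c)-D(a',b).
\]
If $a,a'$ both lie in $[1,b]$ or both lie in $[c,k+1]$, then $a,a',b,c$ are in circular order, and this quantity is nonnegative by~\eqref{eq: monge}. If both lie in $[b,c]$, then $a,a',c,b$ are in circular order, and it is nonpositive.
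\end{proof}

\subsection{Graph structure: columns and rows}

Fix $a$. By Observation~\ref{obs: monotone}, each of the lists $(a-1,\ldots,1)$ and $(a+1,\ldots,k)$ is sorted by nondecreasing $H(a,\cdot)$. Merge them, breaking ties in favor of the first list, and put $a$ in front. This gives a linear order $\prec_a$ on $T$, along which $H(a,\cdot)$ is nondecreasing. For each $b$, place a vertex $\langle a,b\rangle$ at the point $(a,r)$, where $r$ is the number of terminals before $b$ in $\prec_a$. Terminal $a$ is the vertex $\langle a,a\rangle$, at the point $(a,0)$.
\begin{itemize}
\item \emph{Column $a$} is the vertical path through the vertices $\langle a,\cdot\rangle$, directed upwards. Its edge from $\langle a,b\rangle$ to the next vertex $\langle a,c\rangle$ has length $H(a,c)-H(a,b)\ge0$.
\item \emph{Row $b$} is the polygonal line through $\langle 1,b\rangle,\ldots,\langle k,b\rangle$, directed from both ends towards $\langle b,b\rangle$. All of its edges have length $0$.
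\end{itemize}
Let $G$ be the plane digraph obtained by making each crossing of rows a vertex. It lies in the closed upper half-plane, with the terminals on the boundary line in the order $\sigma$. A \emph{strip} is the region between two consecutive columns.

\begin{claim}\label{clm: rows}
Any two rows cross exactly once. At the crossing, one is directed leftwards and the other rightwards, and each, followed in its own direction, passes from above the other to below it.
\end{claim}
\begin{proof}
Let $b<c$. We have $b\prec_a c$ for $a\le b$, and $c\prec_a b$ for $a\ge c$. For $b<a<c$, we have $b\prec_a c$ iff $g_{b,c}(a)\ge0$, and $g_{b,c}$ is nonincreasing in this range. So there is an $a^*$ with $b\le a^*<c$ such that $b\prec_a c$ iff $a\le a^*$. The two rows meet only in the strip between columns $a^*$ and $a^*+1$. There, row $c$ runs rightwards and is the higher one on the left, while row $b$ runs leftwards and is the higher one on the right.
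\end{proof}

No three rows share a point, as two of them would have the same direction there. So $G$ has exactly $k^2+\binom k2$ vertices.

\subsection{Distances and edge lengths}

\begin{claim}\label{clm: H}
$\dist_G(a,x)=H(a,x)$ for all terminals $a,x$.
\end{claim}
\begin{proof}
Going up column $a$ to $\langle a,x\rangle$ and then following row $x$ gives a path of length $H(a,x)$. For the lower bound, fix $x$ and label the column vertices by
\[
\lambda\langle a,b\rangle=\max\set{H(a,x)-H(a,b),\ 0}.
\]
Terminal $a$ has label $H(a,x)$, and terminal $x$ has label $0$. Labels are nonincreasing up each column, and along a column edge the label drops by at most the length of the edge.

We next show that the label does not drop when we follow row $b$ from column $a$ to the next column in its direction. This is trivial for $x=b$. Otherwise $H(\cdot,x)-H(\cdot,b)$ equals $g_{b,x}$ if $x>b$ and $-g_{x,b}$ if $x<b$, and we use Observation~\ref{obs: monotone}.
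\begin{itemize}
\item Suppose $a<b$, so the step goes to column $a+1$. If $x>b$, then $g_{b,x}(a)\le g_{b,x}(a+1)$. If $x\le a$, then $-g_{x,b}(a)\le-g_{x,b}(a+1)$. If $a<x<b$, then $\lambda\langle a,b\rangle=0$.
\item Suppose $a>b$, so the step goes to column $a-1$. If $x<b$, then $-g_{x,b}(a)\le-g_{x,b}(a-1)$. If $x\ge a$, then $g_{b,x}(a)\le g_{b,x}(a-1)$. If $b<x<a$, then $\lambda\langle a,b\rangle=0$.
\end{itemize}

Now take any directed path from a terminal to $x$, and cut it at its column vertices. A piece that is not a column edge lies in a single strip. It starts at some $\langle a,b\rangle$ and first follows row $b$ towards a neighboring column $a'$. It never gets strictly above row $b$, since by Claim~\ref{clm: rows} any other row leaves a crossing with row $b$ on the lower side. So it ends at a vertex $\langle a'',c\rangle$ with $a''\in\set{a,a'}$ and $c\preceq_{a''}b$. Therefore
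\[
\lambda\langle a,b\rangle\ \le\ \lambda\langle a'',b\rangle\ \le\ \lambda\langle a'',c\rangle.
\]
Thus on every piece the label drops by at most the length of the piece. The length of the whole path is at least the label of its first vertex, as required.
\end{proof}

Let $\psi(v)=\min_{x\in T}\big(\dist_G(v,x)+D(1,x)\big)$. It is finite, as every vertex lies on a row. For each edge $(u,v)$, $\psi(u)$ is at most $\psi(v)$ plus the length of the edge, so reweighting by $-\psi$ keeps all lengths nonnegative. For a terminal $a$, Claim~\ref{clm: H} gives $\psi(a)=D(1,a)+\min_xD(a,x)=D(1,a)$. After reweighting, the distance from $a$ to $b$ is therefore
\[
H(a,b)-D(1,a)+D(1,b)=D(a,b).
\]

\paragraph{Runtime.}
Each order $\prec_a$ is found by one merge, in $O(k)$ time. Consider the strip between columns $a$ and $a+1$, and a row $c>a$. On each of the two columns, the rows $b\le a$ lying below row $c$ form a prefix of $(a,a-1,\ldots,1)$. Row $c$ crosses exactly the rows in the difference of these two prefixes, and meets them from top to bottom. The rows $b\le a$ are handled symmetrically. So each strip is built in time $O(k)$ plus a constant per crossing, and $G$ with its embedding is built in $O(k^2)$ time.

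To compute $\psi$, add a vertex in the outer face with an edge of length $D(1,x)$ from each terminal $x$, and find all distances to it. Single-source shortest paths in a planar digraph with nonnegative lengths can be computed in linear time \cite{HKRS97}. So this step also takes $O(k^2)$ time. \qed

\section{Finding the Circular Ordering: Proof of Theorem~\ref{thm: ordering}}\label{sec: ordering}

We reduce the search for $\sigma$ to the circular-ones problem. A reduction of this kind was used for symmetric matrices by Christopher, Farach and Trick \cite{CFT96}. For distinct terminals $b,c$, let $f_{b,c}(a)=D(a,c)-D(a,b)$. For each terminal $t$, define
\[
A_{b,c,t}=\set{a\in T\mid f_{b,c}(a)\ge f_{b,c}(t)}.
\]

\begin{claim}
$D$ is Monge with respect to $\sigma$ iff every set $A_{b,c,t}$ is a circular interval of $\sigma$.
\end{claim}
\begin{proof}
By the triangle inequality, $f_{b,c}$ attains its maximum at $b$ and its minimum at $c$. For $a,a',c,b$ in circular order, inequality~\eqref{eq: monge} reads $f_{b,c}(a)\ge f_{b,c}(a')$. So if $D$ is Monge, then $f_{b,c}$ is nonincreasing along both arcs from $b$ to $c$, and each $A_{b,c,t}$ is an interval. Conversely, suppose that $f_{b,c}(a)<f_{b,c}(a')$ for distinct $a,a',c,b$ in circular order. Then $A_{b,c,a'}$ contains $a'$ and $b$ but neither $a$ nor $c$, so it is not an interval.
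\end{proof}

There are at most $k^3$ such sets, and their incidence matrix can be written down in $O(k^4)$ time. The algorithm of Booth and Lueker \cite{BL76} finds, in time linear in the size of this matrix, a circular ordering in which all the sets are intervals, or reports that there is none. In the first case we apply Theorem~\ref{thm: linear}. In the second case $D$ is not Monge under any ordering, so it is not realizable. \qed

\end{document}
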